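\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bA}{\bm{A}}
\newcommand{\bB}{\bm{B}}
\newcommand{\bD}{\bm{D}}
\newcommand{\bQ}{\bm{Q}}
\newcommand{\bR}{\bm{R}}
\newcommand{\bL}{\bm{\Lambda}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uQ}{\underline{\bm{Q}}}
\newcommand{\uR}{\underline{\bm{R}}}
\newcommand{\hh}{\vec{h}\vec{h}^{\mathsf{T}}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{A Short Proof of the Crisanti--Sommers Formula\\ for Vector Spins}
\author{Claude}
\date{Autonomous unpublished manuscript}
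\maketitle

\begin{abstract}
We give a short derivation of Ko's Crisanti--Sommers formula for spherical spin glasses with vector spins from the discrete Parisi formula. We evaluate the two functionals on two different matrix paths and write their difference as one sum of nonnegative terms minus another. Either sum can be made to vanish, and this gives the two inequalities. The paths are never varied, so degenerate increments need no special treatment.
\end{abstract}

\section{Introduction}

The limiting free energy of a spherical spin glass has two classical descriptions, the Parisi formula and the formula of Crisanti and Sommers \cite{CS}. Talagrand \cite{Tal} proved the first for even models and deduced the second by studying the equations satisfied by the minimizers. W.-K.~Chen \cite{WKChen} removed the restriction to even models, and Bates and Sohn \cite{BS} carried the study of minimizers over to several species.

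For vector spins, the order parameter is a monotone path of matrices. Panchenko and Talagrand \cite{PT} proved the Parisi upper bound in this setting, and Ko \cite{KoP} proved that it is sharp. From this formula Ko \cite{KoCS} derived a Crisanti--Sommers formula, which Auffinger and Zhou \cite{AZ} applied to the ground state energy. The obstacle in \cite{KoCS} is that a minimizing path may have singular increments, and then it need not solve the critical point equations. Ko adds a logarithmic barrier to each functional, derives two perturbed systems of equations, and absorbs the resulting errors by convexity. A perturbation of the temperatures is also needed. The integral form is then reached through a Lipschitz estimate and a bound on the support of the minimizers.

Recently H.-B.~Chen, Issa and Mourrat \cite{CIM} explained the equivalence of the two formulas by convex duality, for multi-species models with one scalar overlap per species. They first rewrite the Parisi formula as a Hopf--Lax formula. They turn this into a Hopf formula by convex analysis on a cone of paths, using the convexity of the cascade transform (see \cite{CM}). Finally, they compute the convex conjugate of that transform. For vector spins, the convexity of the cascade transform and a Hopf formula were proved by H.-B.~Chen \cite{HBChen}. These three papers also treat non-convex models, which we do not.

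In this paper we prove the main theorem of \cite{KoCS} from one identity between finite sums, Lemma~\ref{lem:identity}. Like \cite{KoCS}, we take the Parisi formula of \cite{KoP} as given. No other result about spin glasses is used. The proof needs no barrier, no minimizing path and no nondegeneracy of the model. It also needs no convexity of the cascade transform, no conjugate function and no exchange of a supremum with an infimum.

\subsection{The Model and the Parisi Formula}

All matrices named below are real, symmetric and of size $n\times n$. We write $\langle\bA,\bB\rangle=\tr(\bA\bB)$ and $|\bA|=\det\bA$. The relations $\bA\le\bB$ and $\bA<\bB$ mean that $\bB-\bA$ is positive semidefinite and positive definite, respectively.

Fix a field $\vec h\in\R^n$ and a constraint $\bQ>\bm 0$ with unit diagonal. Fix inverse temperatures $\beta_p(j)\ge0$, for $p\ge2$ and $j\le n$, which vanish for odd $p$ and satisfy $\sum_p2^p\beta_p(j)^2<\infty$. A configuration $\sigma$ consists of $n$ points $\sigma(1),\dots,\sigma(n)$ on the sphere of radius $\sqrt N$ in $\R^N$. Its energy is
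\[
H_N(\sigma)=\sum_{j\le n}\sum_{p\ge2}\frac{\beta_p(j)}{N^{(p-1)/2}}\sum_{i_1,\dots,i_p\le N}g_{i_1,\dots,i_p}\,\sigma_{i_1}(j)\cdots\sigma_{i_p}(j),
\]
with independent standard Gaussian coefficients. Let $\lambda_N$ be the uniform probability measure on the sphere, and let $Q_N^\varepsilon$ be the set where $|N^{-1}\sigma(j)\cdot\sigma(j')-Q^{j,j'}|\le\varepsilon$ for all $j,j'$. The constrained free energy is
\[
F_N^\varepsilon(\bQ)=\frac1N\E\log\int_{Q_N^\varepsilon}\exp\Big(H_N(\sigma)+\sum_{j\le n}\vec h(j)\sum_{i\le N}\sigma_i(j)\Big)\,d\lambda_N^{\otimes n}(\sigma).
\]
For $\bm0\le\bA\le\bQ$, define the scalars
\[
\xi(\bA)=\sum_{p\ge2}\sum_{j,j'\le n}\beta_p(j)\beta_p(j')\,(A^{j,j'})^p,
\qquad
\theta(\bA)=\langle\bxi'(\bA),\bA\rangle-\xi(\bA),
\]
where the matrix $\bxi'(\bA)$ is the gradient of $\xi$. We use only that $\xi$ is convex and that $\bxi'$ is continuous, nonnegative and monotone; see (A4) in Appendix~\ref{app}.

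A discrete order parameter consists of an integer $r\ge2$, weights $\ux$ and a path $\uQ$,
\begin{equation}\label{eq:seq}
0=x_0<x_1<\dots<x_{r-1}=1,\qquad \bm0\le\bQ_1\le\dots\le\bQ_r=\bQ.
\end{equation}
Given a multiplier $\bL$, set
\begin{equation}\label{eq:L}
\bA_k=\bxi'(\bQ_k),\qquad \bL_k=\bL-\sum_{j=k}^{r-1}x_j(\bA_{j+1}-\bA_j)\qquad(1\le k\le r).
\end{equation}
Then $\bm0\le\bA_1\le\dots\le\bA_r$ and $\bL_1\le\dots\le\bL_r=\bL$. When $\bL_1>\bm0$, the Parisi functional is
\begin{align}
\sP_r(\bL,\ux,\uQ)=\frac12\Big[&\langle\hh+\bA_1,\bL_1^{-1}\rangle+\langle\bL,\bQ\rangle-n-\log|\bL|+\sum_{k=1}^{r-1}\frac1{x_k}\log\frac{|\bL_{k+1}|}{|\bL_k|}\notag\\
&-\sum_{k=1}^{r-1}x_k\big(\theta(\bQ_{k+1})-\theta(\bQ_k)\big)\Big].\label{eq:P}
\end{align}
The following is the result that we quote.

\begin{theo}[{\cite[Theorem 2.1]{KoP}}]\label{thm:parisi}
With the infimum taken over \eqref{eq:seq} and over $\bL$ with $\bL_1>\bm0$,
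\[
\lim_{\varepsilon\to0}\lim_{N\to\infty}F_N^\varepsilon(\bQ)=\inf_{r,\bL,\ux,\uQ}\sP_r(\bL,\ux,\uQ).
\]
\end{theo}

\begin{rem}
We have written the functional as in \cite{KoCS}. In \cite{KoP} the weights satisfy $0<x_0<\dots<x_{r-1}<1$, both sums start at $k=0$ with $\bQ_0=\bm0$, and the first term is $\langle\hh,\bL_0^{-1}\rangle$. The two versions have the same infimum. That of \cite{KoP} becomes the case $\bQ_1=\bm0$ of \eqref{eq:P} when we shift the indices by one and append a zero increment of weight $1$. Conversely, it tends to \eqref{eq:P} as $x_0\downarrow0$ and $x_{r-1}\uparrow1$, because $x_0^{-1}\log(|\bL_1|/|\bL_0|)\to\langle\bA_1,\bL_1^{-1}\rangle$.
\end{rem}

\subsection{The Discrete Crisanti--Sommers Formula}

We give the Crisanti--Sommers functional a path $\uR$ of its own,
\begin{equation}\label{eq:R}
\bm0\le\bR_1\le\dots\le\bR_{r-1}<\bR_r=\bQ,\qquad \bD_k=\sum_{j=k}^{r-1}x_j(\bR_{j+1}-\bR_j).
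\end{equation}
Thus $\bD_1\ge\dots\ge\bD_{r-1}=\bQ-\bR_{r-1}>\bm0$ and $\bD_r=\bm0$. Define
\begin{align}
\sC_r(\ux,\uR)=\frac12\Big[&\langle\hh,\bD_1\rangle+\langle\bR_1,\bD_1^{-1}\rangle+\log|\bD_{r-1}|-\sum_{k=1}^{r-2}\frac1{x_k}\log\frac{|\bD_{k+1}|}{|\bD_k|}\notag\\
&+\sum_{k=1}^{r-1}x_k\big(\xi(\bR_{k+1})-\xi(\bR_k)\big)\Big].\label{eq:Cr}
\end{align}
The two variational problems agree even before the weights are optimized.

\begin{theo}\label{thm:discrete}
For every $r\ge2$ and all weights $\ux$ as in \eqref{eq:seq},
\[
\inf_{\bL,\uQ}\sP_r(\bL,\ux,\uQ)=\inf_{\uR}\sC_r(\ux,\uR).
\]
\end{theo}

\begin{rem}
Taking the infimum over $r$ and $\ux$ gives \cite[Theorem 2]{KoCS}. By continuity, allowing ties among the weights changes neither infimum. The normalization $x_{r-1}=1$ is the one used in the proofs of \cite{KoCS}, and that theorem has to be read with it. Indeed, the functional displayed there has the factor $1/x_{r-1}$ in front of $\log|\bQ-\bR_{r-1}|$. Without the normalization, $r=2$, $\bR_1=\bm0$ and $x_1\downarrow0$ would give $-\infty$ whenever $|\bQ|<1$.
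\end{rem}

\subsection{The Crisanti--Sommers Formula in Integral Form}

Let $x:[0,n]\to[0,1]$ be right-continuous and nondecreasing, with $x(0)=0$ and $x(n)=1$, and put $t_x=\inf\{t: x(t)=1\}$. Let $\Phi$ be a nondecreasing matrix path on $[0,n]$ with
\[
\Phi(0)=\bm0,\qquad\Phi(n)=\bQ,\qquad\tr\Phi(t)=t.
\]
The entries of $\Phi$ are $1$-Lipschitz by (A1). We call $(x,\Phi)$ \emph{admissible} if moreover $|\bQ-\Phi(t_x)|>0$. For such a pair, let $\hat\Phi(t)=\int_t^nx(s)\Phi'(s)\,ds$ and
\begin{equation}\label{eq:C}
\sC(x,\Phi)=\frac12\Big[\int_0^nx(t)\langle\bxi'(\Phi(t))+\hh,\Phi'(t)\rangle\,dt+\log|\bQ-\Phi(t_x)|+\int_0^{t_x}\langle\hat\Phi(t)^{-1},\Phi'(t)\rangle\,dt\Big].
\end{equation}
The main theorem, first proved in \cite[Theorem 3]{KoCS}, reads as follows.

\begin{theo}\label{thm:main}
With the infimum taken over admissible pairs,
\[
\lim_{\varepsilon\to0}\lim_{N\to\infty}F_N^\varepsilon(\bQ)=\inf_{x,\Phi}\sC(x,\Phi).
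\]
\end{theo}

Our proof of Theorem~\ref{thm:main} does not use a minimizer of $\sC$, but it yields one with little extra work. For this statement one must allow an atom at the origin, that is, $x(0)>0$. For example, when $n=1$, $\xi=0$ and $\vec h=0$, the only minimizer is $x\equiv1$.

\begin{proposition}\label{prop:min}
Let $K=n+\langle\hh+\bxi'(\bQ),\bQ\rangle$. If the condition $x(0)=0$ is dropped, the infimum of $\sC$ is unchanged, and it is attained at a pair with $\bQ-\Phi(t_x)\ge\bQ/K$.
\end{proposition}

The corresponding bounds in \cite[Proposition 1]{KoCS} are exponential in $K$.

\subsection{Outline of the Paper}

In Section~\ref{sec:identity} we show that if $\bL_1=\bD_1^{-1}$, then $\sP_r(\bL,\ux,\uQ)-\sC_r(\ux,\uR)$ is the difference of two nonnegative sums. The first vanishes if $\uR=\uQ$, and the second vanishes if $\bD_k=\bL_k^{-1}$ for all $k<r$. We make the second choice in Section~\ref{sec:lower} and the first in Section~\ref{sec:upper}. In Section~\ref{sec:integral} we pass to the integral form by rounding the values of $x$. The textbook matrix facts (A1)--(A4) are listed in Appendix~\ref{app}.

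Several ingredients come from earlier work. The relation $\bD_k=\bL_k^{-1}$ is the critical point relation of \cite[Section 4]{Tal} and \cite{KoCS}. The path in Section~\ref{sec:lower} has the same formula as the corrected path that Ko builds from a minimizer of the penalized functional, and Ko controls the barrier errors with the same two convexity inequalities that we use. The view of the equivalence as a convex duality is due to \cite{CIM}. Closing one of two convexity gaps at a time is the mechanism of Toland's duality \cite{Tol}. What we add is the exact identity for two unrelated matrix paths, which makes the rest of these arguments unnecessary.

\section{The Difference of the Two Functionals}\label{sec:identity}

In Sections~\ref{sec:identity}--\ref{sec:upper}, the integer $r$ and the weights $\ux$ are fixed. Take any $\uQ$ as in \eqref{eq:seq}, any $\bL$ with $\bL_1>\bm0$, and any $\uR$ as in \eqref{eq:R}. Put
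\begin{alignat*}{2}
a_k&=\xi(\bR_k)-\xi(\bQ_k)-\langle\bA_k,\bR_k-\bQ_k\rangle&\qquad&(1\le k\le r),\\
b_k&=\langle\bL_k,\bD_k\rangle-n-\log|\bL_k|-\log|\bD_k|&&(1\le k\le r-1).
\end{alignat*}
We have $a_k\ge0$ because $\xi$ is convex, and $b_k\ge0$ by (A3).

\begin{lem}\label{lem:identity}
If $\bL_1=\bD_1^{-1}$, then
\begin{equation}\label{eq:identity}
2\sP_r(\bL,\ux,\uQ)-2\sC_r(\ux,\uR)=\sum_{k=1}^{r-1}(x_k-x_{k-1})\,a_k-\sum_{k=2}^{r-1}\Big(\frac1{x_{k-1}}-\frac1{x_k}\Big)b_k.
\end{equation}
\end{lem}

\begin{proof}
For a sequence $(u_k)$, write $\Delta u_k=u_{k+1}-u_k$ and
\begin{equation}\label{eq:ell}
\ell[u_k]:=u_{r-1}-\sum_{k=1}^{r-2}\frac{\Delta u_k}{x_k}=\frac{u_1}{x_1}-\sum_{k=2}^{r-1}\Big(\frac1{x_{k-1}}-\frac1{x_k}\Big)u_k.
\end{equation}
The map $\ell$ is linear and sends a constant sequence to its value. Since $x_{r-1}=1$, the logarithmic terms of $2\sP_r$ add up to $-\ell[\log|\bL_k|]$, and those of $2\sC_r$ add up to $\ell[\log|\bD_k|]$. The field terms cancel because $\bL_1^{-1}=\bD_1$. Also $\theta(\bQ_k)+\xi(\bR_k)=a_k+\langle\bA_k,\bR_k\rangle$. Hence
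\begin{align}
2\sP_r-2\sC_r={}&\langle\bL,\bQ\rangle-\langle\bL_1,\bR_1\rangle+\langle\bA_1,\bD_1\rangle-\sum_{k=1}^{r-1}x_k\Delta\langle\bA_k,\bR_k\rangle\notag\\
&-\ell\big[n+\log|\bL_k|+\log|\bD_k|\big]-\sum_{k=1}^{r-1}x_k\Delta a_k.\label{eq:diff}
\end{align}

Fix $1\le k\le r-1$. By \eqref{eq:L} and \eqref{eq:R}, each of the matrices $\bL_j-x_k\bA_j$ and $\bD_j+x_k\bR_j$ is the same at $j=k$ as at $j=k+1$. So is their inner product. Expanding it and dividing by $x_k$ gives
\[
\Delta\big(\langle\bL_k,\bR_k\rangle-\langle\bA_k,\bD_k\rangle\big)-x_k\Delta\langle\bA_k,\bR_k\rangle=-\frac1{x_k}\Delta\langle\bL_k,\bD_k\rangle.
\]
We sum over $k$ and use $\bL_r=\bL$, $\bR_r=\bQ$, $\bD_r=\bm0$ and $x_{r-1}=1$, to get
\begin{equation}\label{eq:telescope}
\langle\bL,\bQ\rangle-\langle\bL_1,\bR_1\rangle+\langle\bA_1,\bD_1\rangle-\sum_{k=1}^{r-1}x_k\Delta\langle\bA_k,\bR_k\rangle=\ell\big[\langle\bL_k,\bD_k\rangle\big].
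\end{equation}
This evaluates the first line of \eqref{eq:diff}, so
\[
2\sP_r-2\sC_r=\ell[b_k]-\sum_{k=1}^{r-1}x_k\Delta a_k.
\]
For the first term, use \eqref{eq:ell} with $b_1=0$. For the second, sum by parts with $a_r=0$ and $x_0=0$. The result is \eqref{eq:identity}.
\end{proof}

\section{The Lower Bound for the Parisi Functional}\label{sec:lower}

Given $\uQ$, we look for a path $\uR$ with $\bD_k=\bL_k^{-1}$ for all $k<r$. Minimizing over the multiplier alone produces one.

\begin{lem}\label{lem:lower}
For every $\uQ$ as in \eqref{eq:seq}, there is a path $\uR$ as in \eqref{eq:R} with
\[
\inf_{\bL}\sP_r(\bL,\ux,\uQ)\ge\sC_r(\ux,\uR).
\]
\end{lem}

\begin{proof}
The differences $\bL_k-\bL_1\ge\bm0$ do not depend on $\bL$, so we may regard $\sP_r$ as a smooth function of $\bL_1$ on the open cone $\{\bL_1>\bm0\}$. Since $|\bL_k|\ge|\bL_1|$, the second form of \eqref{eq:ell} gives $\ell[\log|\bL_k|]\le\log|\bL_1|$. Let $q>0$ be the least eigenvalue of $\bQ$, and let $\mu_1,\dots,\mu_n$ be the eigenvalues of $\bL_1$. By (A1), for a constant $C$ independent of $\bL$,
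\[
2\sP_r\ge\langle\bL_1,\bQ\rangle-\log|\bL_1|-C\ge\sum_{i\le n}(q\mu_i-\log\mu_i)-C.
\]
The right side tends to $+\infty$ if some $\mu_i$ tends to $0$ or to $\infty$. Hence the infimum is attained at some $\bL$ with $\bL_1>\bm0$. The gradient vanishes there, which by (A2) means
\begin{equation}\label{eq:crit}
\bQ=\bL_1^{-1}(\hh+\bA_1)\bL_1^{-1}+\sum_{k=1}^{r-2}\frac{\bL_k^{-1}-\bL_{k+1}^{-1}}{x_k}+\bL_{r-1}^{-1}.
\end{equation}
The $r$ terms on the right are positive semidefinite by (A1), and the last is positive definite. Their partial sums $\bR_1,\dots,\bR_r$ therefore form a path as in \eqref{eq:R}. For this path the sum defining $\bD_k$ telescopes to $\bL_k^{-1}$, for every $k<r$. Thus Lemma~\ref{lem:identity} applies with all $b_k=0$, and it gives $\sP_r(\bL,\ux,\uQ)\ge\sC_r(\ux,\uR)$.
\end{proof}

\section{The Upper Bound for the Parisi Functional}\label{sec:upper}

In this direction we keep the path, and no optimization is needed.

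\begin{lem}\label{lem:upper}
For every $\uR$ as in \eqref{eq:R}, there is a multiplier $\bL$ with $\bL_1>\bm0$ and
\[
\sP_r(\bL,\ux,\uR)\le\sC_r(\ux,\uR).
\]
\end{lem}

\begin{proof}
Take $\uQ=\uR$ and $\bL=\bD_1^{-1}+\sum_{k=1}^{r-1}x_k(\bA_{k+1}-\bA_k)$. Then $\bL_1=\bD_1^{-1}>\bm0$, and Lemma~\ref{lem:identity} applies with all $a_k=0$.
\end{proof}

Lemmas~\ref{lem:lower} and~\ref{lem:upper} together prove Theorem~\ref{thm:discrete}.

\section{The Integral Form of the Functional}\label{sec:integral}

We first check that \eqref{eq:C} reduces to \eqref{eq:Cr} when $x$ is a step function.

\begin{lem}\label{lem:step}
Let $\ux$ be as in \eqref{eq:seq}, and let $0=t_0\le t_1\le\dots\le t_{r-1}<t_r=n$. Suppose that $(x,\Phi)$ is admissible and that $x=x_k$ on $[t_k,t_{k+1})$ for $0\le k\le r-1$. Then $\bR_k=\Phi(t_k)$ defines a path as in \eqref{eq:R}, and $\sC(x,\Phi)=\sC_r(\ux,\uR)$.
\end{lem}

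\begin{proof}
We have $t_x=t_{r-1}$, so $\bR_{r-1}<\bQ$ and the middle term of \eqref{eq:C} is $\log|\bD_{r-1}|$. Also $\hat\Phi(t_k)=\bD_k$ for $k\ge1$. Since $\langle\bxi'(\Phi),\Phi'\rangle$ is the derivative of $\xi(\Phi)$, the first integral equals
\[
\langle\hh,\bD_1\rangle+\sum_{k=1}^{r-1}x_k\big(\xi(\bR_{k+1})-\xi(\bR_k)\big).
\]
On $[0,t_1]$ we have $\hat\Phi=\bD_1$, so this interval contributes $\langle\bD_1^{-1},\bR_1\rangle$ to the last integral. On $[t_k,t_{k+1}]$ with $1\le k\le r-2$ we have $\hat\Phi'=-x_k\Phi'$ almost everywhere. By (A2), the integrand there is the derivative of the Lipschitz function $-x_k^{-1}\log|\hat\Phi|$, and the contribution is $-x_k^{-1}\log(|\bD_{k+1}|/|\bD_k|)$. These are all the terms of \eqref{eq:Cr}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorems~\ref{thm:parisi} and~\ref{thm:discrete}, the limit of the free energy is $I:=\inf_{r,\ux,\uR}\sC_r(\ux,\uR)$. We show that $\inf\sC=I$.

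Let $(x,\Phi)$ be admissible, and put $x^m=\lfloor mx\rfloor/m$ for $m\ge1$. Then $t_{x^m}=t_x$. Lemma~\ref{lem:step} applies to $(x^m,\Phi)$ with $r=m+1$, $x_k=k/m$ and $t_k=\inf\{t:x(t)\ge k/m\}$ for $k\le m$. Hence $\sC(x^m,\Phi)\ge I$. As $m\to\infty$, $x^m\to x$ uniformly, so the corresponding paths $\hat\Phi^m$ converge uniformly to $\hat\Phi$. On $[0,t_x]$ they are all at least $\bQ-\Phi(t_x)>\bm0$, so their inverses converge uniformly as well. Therefore $\sC(x,\Phi)=\lim_m\sC(x^m,\Phi)\ge I$.

Conversely, take $\ux$ and $\uR$, and suppose first that $\bR_1\ne\bm0$. Put $\bR_0=\bm0$ and $t_k=\tr\bR_k$, and let $\Phi$ interpolate linearly between the values $\Phi(t_k)=\bR_k$. This is consistent, since $t_k=t_{k+1}$ forces $\bR_k=\bR_{k+1}$. Let $x=x_k$ on $[t_k,t_{k+1})$ and $x(n)=1$. We have $x(0)=0$ because $t_1>0$, so the pair is admissible, and Lemma~\ref{lem:step} gives $\inf\sC\le\sC_r(\ux,\uR)$. If $\bR_1=\bm0$, apply this to the path $((1-\delta)\bR_k+\delta\bQ)_{1\le k\le r}$ and let $\delta\downarrow0$ in \eqref{eq:Cr}. Thus $\inf\sC\le I$.
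\end{proof}

The main theorem is now proved. We finish with the existence of a minimizer.

\begin{proof}[Proof of Proposition~\ref{prop:min}]
Neither Lemma~\ref{lem:step} nor the rounding argument uses $x(0)=0$, so the infimum over the larger class is still $I$.

The paths built in Lemma~\ref{lem:lower} satisfy $\langle\bL_k,\bD_k\rangle=n$ for $k<r$, and $\langle\bL_1,\bR_1\rangle=\langle\hh+\bA_1,\bD_1\rangle$. For them, \eqref{eq:telescope} and a summation by parts give
\[
\langle\bL,\bQ\rangle=n+\langle\hh,\bD_1\rangle+\langle\bxi'(\bQ),\bQ\rangle-\sum_{k=1}^{r-1}(x_k-x_{k-1})\langle\bA_k,\bR_k\rangle\le K,
\]
where we used $\bD_1\le\bQ$ and (A1). The eigenvalues of $\bQ^{1/2}\bL\bQ^{1/2}$ are thus at most $K$, so
\[
\bQ-\bR_{r-1}=\bL_{r-1}^{-1}\ge\bL^{-1}\ge\bQ/K.
\]
By Lemma~\ref{lem:lower} and Theorem~\ref{thm:discrete}, the infimum of $\sC_r$ over these paths, for all $r$ and $\ux$, is $I$. Interpolating them as above, we obtain pairs with $\sC(x^m,\Phi^m)\to I$ and $\bQ-\Phi^m(\tau_m)\ge\bQ/K$, where $\tau_m=t_{x^m}$.

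By the theorems of Helly and Arzel\`a--Ascoli, along a subsequence $\tau_m\to\tau$, $\Phi^m\to\Phi$ uniformly, and $x^m\to x$ almost everywhere, with $x$ right-continuous and nondecreasing. Then $\bQ-\Phi(\tau)\ge\bQ/K$ and $t_x\le\tau<n$. The derivatives $(\Phi^m)'$ are uniformly bounded, so they converge weakly in $L^2$ to $\Phi'$. Since $x^m\to x$ in $L^2$, it follows that $\hat\Phi^m\to\hat\Phi$ pointwise. Moreover $\hat\Phi^m\ge\bQ/K$ on $[0,\tau_m]$. The matrices
\[
x^m\big(\bxi'(\Phi^m)+\hh\big)+\mathbf 1_{[0,\tau_m]}(\hat\Phi^m)^{-1},
\]
which are integrated against $(\Phi^m)'$ in \eqref{eq:C}, therefore converge boundedly almost everywhere, and hence in $L^2$. So $I$ equals the right side of \eqref{eq:C} with $\tau$ in place of $t_x$. This replacement does not change the value: on $[t_x,\tau]$ we have $\hat\Phi=\bQ-\Phi$, and $\langle\hat\Phi^{-1},\Phi'\rangle$ is the derivative of $-\log|\bQ-\Phi|$. Thus $\sC(x,\Phi)=I$, and $\bQ-\Phi(t_x)\ge\bQ-\Phi(\tau)\ge\bQ/K$.
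\end{proof}

\appendix

\section{Standard Facts on Symmetric Matrices}\label{app}

\begin{itemize}
\item[(A1)] If $\bA,\bB\ge\bm0$, then $\langle\bA,\bB\rangle\ge0$ and $|A^{j,j'}|\le(A^{j,j}A^{j',j'})^{1/2}\le\tr\bA$. If $\bm0<\bA\le\bB$, then $|\bA|\le|\bB|$ and $\bB^{-1}\le\bA^{-1}$, since the eigenvalues of $\bA^{-1/2}\bB\bA^{-1/2}$ are at least $1$.

\item[(A2)] On the cone $\{\bA>\bm0\}$, the gradient of $\log|\bA|$ is $\bA^{-1}$, and the gradient of $\langle\bB,\bA^{-1}\rangle$ is $-\bA^{-1}\bB\bA^{-1}$.

\item[(A3)] Let $\bA,\bB>\bm0$, and let $\mu_1,\dots,\mu_n>0$ be the eigenvalues of $\bA^{1/2}\bB\bA^{1/2}$. Then
\[
\langle\bA,\bB\rangle-n-\log|\bA|-\log|\bB|=\sum_{i\le n}(\mu_i-1-\log\mu_i)\ge0.
\]

\item[(A4)] A matrix $\bm0\le\bA\le\bQ$ has entries in $[-1,1]$, where the series for $\xi$ and its derivatives converge uniformly. The function $\xi$ is convex, being a nonnegative combination of even powers of the entries. With $\odot$ for the entrywise product and $\bA^{\circ i}$ for entrywise powers,
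\[
\bxi'(\bB)-\bxi'(\bA)=\sum_{p\ge2}\sum_{i=0}^{p-2}p\,(\beta_p\beta_p^{\mathsf T})\odot(\bB-\bA)\odot\bB^{\circ i}\odot\bA^{\circ(p-2-i)}.
\]
By the Schur product theorem, entrywise products of positive semidefinite matrices are positive semidefinite. Hence $\bm0=\bxi'(\bm0)\le\bxi'(\bA)\le\bxi'(\bB)$ whenever $\bm0\le\bA\le\bB\le\bQ$.
\end{itemize}

\end{document}
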